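# ON UNIVERSAL CONSISTENCY FOR CONTEXTUAL BANDITS WITH ADVERSARIAL REWARDS

Claude

*Autonomous unpublished manuscript*

In a contextual bandit problem a learner sees a context $X_t$, chooses one of finitely many actions and is told the reward of that action only. The process $\{X_t\}$ is learnable if some learner does asymptotically as well as every measurable policy, whatever the rewards may be. We characterize the learnable processes when the rewards may depend on the past contexts but not on the past actions, which answers a question of Blanchard, Hanneke and Jaillet. We also characterize them when the rewards may react to the actions and find a strictly smaller class, contrary to an earlier claim. Explicit constructions show that memoryless rewards give a strictly larger class, and that the criterion cannot be checked one time scale at a time.

*AMS subject classifications.* 62L05, 68Q32, 60G25.
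*Key words and phrases.* Contextual bandits, universal consistency, oblivious adversary.

## 1. Introduction.

A contextual bandit is a sequential decision problem in which a learner observes a context $X_t$, chooses an action, and receives the reward of this action without seeing the rewards of the others. The contexts might be patients and the actions treatments. The learner is judged against *policies*, that is, measurable maps from contexts to actions, and it is consistent if no policy earns more per unit time in the long run. If nothing is assumed about the rewards, then something has to be assumed about the contexts. When $X_t=t$, for example, the past is of no use.

We ask exactly what has to be assumed. Questions of this kind were raised for supervised learning by Hanneke [6] and answered for online learning with full feedback in [2, 5]. For bandits whose reward mechanism does not change with time, Blanchard, Hanneke and Jaillet [3] showed that the answer is the same as with full feedback: by time $T$ the process may meet only $o(T)$ members of any countable measurable partition. In [4] they allowed the mechanism to vary and distinguished three models. The rewards are *memoryless* if they depend on the time and the current context, *oblivious* if they may also depend on the past contexts, and *online* if they may also depend on the past actions. They introduced a condition $\mathcal C_5$, which concerns the first visits to a context within short periods of time, and stated that it characterizes learnability for online rewards. For oblivious rewards they obtained necessary conditions $\mathcal C_4$ and $\mathcal C_6$ and left the exact characterization open, as they did for memoryless rewards.

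Our main result is that $\mathcal C_5$ is necessary and sufficient for oblivious rewards. There are two obstacles to proving necessity. An adversary who does not see the actions cannot prevent the learner from profiting from what it has found out, and the profits can pay for further exploration. We keep them small by offering informative rewards only on a sparse set of times, chosen in part along stopping times. Furthermore, the lengths of the periods have to be read off from the learner before we know the set of contexts on which it will be defeated. For this we use a diagonal construction of a type familiar from the prediction of stationary processes; cf. [10, 12]. The device of one safe action and one uncertain action, the latter paying random bits, is taken from [4].

For online rewards the right condition turns out to be a stronger one, in which short periods are replaced by slowly growing multiplicities. This corrects the statement of [4] for that model. For memoryless rewards we show that the learnable class is strictly larger than $\mathcal C_5$, so that the three models give three different classes. We do not obtain a characterization in the memoryless case.

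## 2. Results.

Let $\mathcal X$ be a separable metrizable space with its Borel sets, and let the actions be $1,\dots,K$, where $2\le K<\infty$. The contexts $X_1,X_2,\dots$ form an arbitrary $\mathcal X$-valued process, and we write $X_1^t=(X_1,\dots,X_t)$. At time $t$ there is a reward vector $r_t\in[0,1]^K$. A learner chooses $a_t$ as a measurable function of $X_1^t$, of $r_1(a_1),\dots,r_{t-1}(a_{t-1})$, and of a private random seed independent of the contexts.

Let $U_1,U_2,\dots$ be independent uniform variables, independent of the contexts and the seed. The rewards are memoryless, oblivious or online if each $r_t$ is a measurable function, depending on $t$, of
$$(X_t,U_t),\qquad (X_1^t,U_t)\qquad\text{or}\qquad (X_1^t,a_1^{t-1},r_1^{t-1},U_t),$$
respectively. (In [4] only the law of each coordinate of $r_t$ is prescribed. The choice of a joint law affects the regret by a martingale with bounded increments and is immaterial.) The regret with respect to a policy $\pi$ is
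$$R_T(\pi)=\sum_{t\le T}\big(r_t(\pi(X_t))-r_t(a_t)\big).$$
The process is *learnable* in a model if there is a learner such that, for all rewards in the model and every policy $\pi$,
$$\limsup_{T\to\infty}R_T(\pi)/T\le0\qquad\text{almost surely.}$$
The learner may depend on the law of the process.

For a set of times $\mathcal T$ determined by the contexts and a Borel set $A$, put
$$\mu_{\mathcal T}(A)=\limsup_{T\to\infty}\frac1T\,|\{t\le T:t\in\mathcal T,\ X_t\in A\}|.$$
Call $\mathcal T$ *regular* if $E\mu_{\mathcal T}(A_k)\to0$ whenever $A_k\downarrow\emptyset$. This is Hanneke's condition [6], in the form used in [3, 4].

The interval $D_u=[2^u,2^{u+1})$, $u\ge0$, is the $u$th *epoch*. At *scale* $i$ each epoch is cut into $2^i$ *periods* of equal length, or into single times if $i>u$. Let $\mathcal T^i$ be the set of times $t$ such that $X_t$ has not occurred earlier in the same period. These sets increase with $i$. A *rate* is a nondecreasing sequence of integers $s(u)\ge0$ tending to infinity. Define
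$$\mathcal F_s=\bigcup_u\big(\mathcal T^{s(u)}\cap D_u\big).$$

**(F)** *There is a rate $s$ for which $\mathcal F_s$ is regular.*

Condition $\mathcal C_5$ of [4] asks that $\bigcup_i(\mathcal T^i\cap[T_i,\infty))$ be regular for some increasing sequence $\{T_i\}$. Since subsets of regular sets are regular, it is equivalent to (F).

THEOREM 1. *A process is learnable for oblivious rewards if and only if it satisfies* (F).

The proof of sufficiency uses only that the contexts and rewards are jointly independent of the seed. Hence (F) also characterizes learnability for the prescient rewards of [4], which may depend on the entire sequence of contexts.

Now let $N_t=|\{t'\le t:X_{t'}=X_t\}|$ and define
$$\mathcal M_s=\bigcup_u\{t\in D_u:N_t\le s(u)\}.$$

**(M)** *There is a rate $s$ for which $\mathcal M_s$ is regular.*

THEOREM 2. *A process is learnable for online rewards if and only if it satisfies* (M).

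A multiplicity condition of this type appears in [4] as a sufficient condition more restrictive than $\mathcal C_5$. The new point is its necessity. The next theorem separates the three models.

THEOREM 3. *Let $\mathcal X=[0,1]$. There is a process which is learnable for oblivious rewards but not for online rewards. There is also a process which is learnable for memoryless rewards but not for oblivious rewards.*

Theorems 2 and 3 contradict the assertion in the arXiv version of [4] that $\mathcal C_5$ suffices for online rewards. Under (F) a learner has to choose among strategies by trying them on part of the contexts, and such trials are misleading when the rewards react to them, as they do in Section 4. We therefore prove the sufficiency in Theorem 1 in full, although the design of the learner follows [4].

The necessary conditions of [4] examine one scale at a time. Our last theorem shows that even a bound which is uniform in the scale and in the set does not imply (F).

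THEOREM 4. *There are a process on a compact metrizable space and a probability measure $\lambda$ such that* (F) *fails and the following hold. For every Borel set $A$, $\lambda(A)\le2E\mu_{\mathcal T^1}(A)$. For every $i$ and $\eta>0$ there is a $T_0$ such that, for every Borel set $A$,*
$$E\sup_{T\ge T_0}\frac1T|\{t\le T:t\in\mathcal T^i,\ X_t\in A\}|\le3\sqrt{\lambda(A)}+\eta.\tag{1}$$

It is also asked in [4] whether a condition $\mathcal C_7$, stronger than $\mathcal C_6$, coincides with $\mathcal C_5$. We read $\mathcal C_7$ as two requirements. The first is that $E\mu_{\mathcal T^i}(A_i)\to0$ for disjoint sets $A_i$. The second is that for each $\varepsilon>0$ there is a $\delta>0$ such that, for each $i$ and all large $T_0$, the left side of (1) is at most $\varepsilon$ whenever $\sup_jE\mu_{\mathcal T^j}(A)\le\delta$. With this reading, Theorem 4 gives a negative answer.

## 3. Proof of Theorem 1.

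We begin with three facts which will also be used later.

First, let $\rho=\sum_t2^{-t}P(X_t\in\cdot)$. The Borel sets are countably generated, so there are policies $\pi_1,\pi_2,\dots$ such that $\inf_i\rho(\pi\ne\pi_i)=0$ for every policy $\pi$. If $\mathcal T$ is regular, then (cf. [3, 6])
$$\inf_i\mu_{\mathcal T}(\{\pi\ne\pi_i\})=0\qquad\text{almost surely.}\tag{2}$$
Indeed, take sets $B_n=\{\pi\neq\pi_{i_n}\}$ with $\rho(B_n)\le2^{-n}$. The set $B=\limsup B_n$ is almost surely never visited, and $\bigcup_{n\ge k}B_n\setminus B\downarrow\emptyset$. Hence $E\mu_{\mathcal T}(B_k)\to0$.

The second fact is regret matching [1, 7]. Let countably many experts $e$ have weights $v_e>0$ of total at most $1$, and gains $g_k(e)\in[0,c_k]$ in round $k$. Put
$$S_n(e)=\sum_{k\le n}\big(g_k(e)-\langle q_k,g_k\rangle\big),$$
where the probability vector $q_k(e)$ is proportional to $v_eS_{k-1}(e)^+$. If all these numbers vanish, $q_k$ is the point mass at the first expert. Then
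$$S_n(e)\le\Big(v_e^{-1}\sum_{k\le n}c_k^2\Big)^{1/2}.\tag{3}$$
To see this, sum the inequality $((S+d)^+)^2\le(S^++d)^2$ over the experts with weights $v_e$. The cross term vanishes by the choice of $q_k$, so $\sum_ev_e(S_k(e)^+)^2$ increases by at most $c_k^2$ in round $k$.

Third, we use the algorithm EXP3-IX of Neu [11], Theorem 1. It plays $N\ge2$ actions with bandit feedback and does not need to know the horizon. For every fixed sequence of reward vectors, every $n$ and every $\delta\le1/2$, its regret after $n$ rounds with respect to the best action is at most
$$c\sqrt{nN\ln N}\,\ln(1/\delta)\tag{4}$$
with probability at least $1-\delta$, where $c$ is an absolute constant. For $N=K$ its expected regret is therefore at most $C\sqrt n$, where $C$ depends only on $K$.

*Sufficiency.* Let $\mathcal F_s$ be regular. By lowering $s$ we may assume that $s(u)\le u/2$. Cut each $D_u$ at scale $s(u)$ and number all the resulting periods $k=1,2,\dots$. Their lengths satisfy $\ell_k\ge\sqrt{k/2}$ and $\max_{k\le n}\ell_k=o(\sum_{k\le n}\ell_k)$. Put $m_k=\lceil k^{1/16}\rceil$.

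Split the visits to each context during period $k$ into consecutive *groups* of $m_k$ visits, the last group possibly being shorter. For $i,m\ge1$, the *strategy* $(i,m)$ plays $\pi_i$ on the first $m$ visits of a group and runs a new copy of EXP3-IX on the remaining ones. Enumerate the strategies as $e=1,2,\dots$ and apply regret matching with the periods as rounds and with $v_e=2^{-e}$.

In period $k$ each group, when it begins, independently draws its strategy from
$$p_k(e)=(1-m_k^{-1})q_k(e)+m_k^{-2},\qquad e\le m_k.$$
For $e\le m_k$, let $g_k(e)$ be the total reward of the groups which drew $e$, divided by $p_k(e)$ and truncated at $\ell_k$. For $e>m_k$ put $g_k(e)=0$. This ensures that $q_k$ is supported on $\{1,\dots,m_k\}$.

Condition on all the contexts and reward vectors. Let $G_k(e)\in[0,\ell_k]$ be the expected reward in period $k$ if every group uses $e$, and let $W_k$ be the reward actually obtained. Given the earlier periods, the untruncated $g_k(e)$ is a sum of independent terms, one for each group, and its mean is $G_k(e)$. The squares of the ranges of these terms add up to at most $m_k^5\ell_k$. By Hoeffding's inequality [8],
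$$P\big(|g_k(e)-G_k(e)|>\ell_k/m_k\big)\le2\exp(-2\ell_k/m_k^7),\qquad e\le m_k.$$
The same bound holds for the deviation of $W_k$ from its conditional mean $\langle p_k,G_k\rangle\ge\langle q_k,G_k\rangle-\ell_k/m_k$. These bounds remain summable after multiplication by $m_k+1$. So almost surely, for each $e$ and all large $k$,
$$G_k(e)-W_k\le g_k(e)-\langle q_k,g_k\rangle+4\ell_k/m_k.$$
With $T=\sum_{k\le n}\ell_k$, (3) now gives $\sum_{k\le n}(G_k(e)-W_k)\le o(T)$.

Next compare the strategy $(i,m)$ with a policy $\pi$. On the first $m$ visits of a group it loses at most $m$, and it loses nothing there if $\pi_i$ and $\pi$ agree at the context. If the group has $n>m$ visits, the expected loss on the remaining ones is at most $C\sqrt n\le Cn/\sqrt m$. A group either begins at a time in $\mathcal F_s$ or follows a full group, and at most $\ell_k/m_k$ groups of period $k$ are of the second kind. Since a single period has length $o(T)$, we obtain
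$$\limsup_{T\to\infty}R_T(\pi)/T\le m\,\mu_{\mathcal F_s}(\{\pi\ne\pi_i\})+C/\sqrt m$$
almost surely, for all $i$ and $m$. Apply (2) and then let $m\to\infty$.

*Necessity.* Fix a learner which is consistent for all oblivious rewards. We use only rewards of the following form. The actions $2,\dots,K$ always pay $3/4$, and action $1$ pays $w_t\in\{0,3/4,1\}$, a measurable function of $X_1^t$. We call such a sequence of functions a *script*. Put
$$\Delta_T=\sum_{t\le T}\big(3/4-r_t(a_t)\big).$$
This is the regret with respect to the constant policy $2$, so $\limsup\Delta_T/T\le0$ almost surely under every script. The following lemma makes this uniform.

LEMMA. *For every $n\ge1$ and $\gamma>0$ there are an $n'>n$ and a prescription, giving $w_t$ for $n\le t<n'$ as a measurable function of $X_1^t$ and $(w_1,\dots,w_{n-1})$, such that every script which follows it satisfies*
$$P(\Delta_T>\gamma T\text{ for some }T\ge n')\le\gamma.$$

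PROOF. Put $\beta=\gamma3^{-n}$ and fix $\omega\in\{0,3/4,1\}^{n-1}$. Consider pairs $(w,m)$, where $m>n$ and $w$ is a script whose first $n-1$ functions are the constants $\omega$. Call a pair good if every script which agrees with $w$ before time $m$ satisfies
$$P(\Delta_T>\gamma T\text{ for some }T\ge m)\le\beta.$$

Suppose that no pair is good. Then we can successively choose pairs $(w^l,m_l)$ with $m_l$ increasing, such that $w^{l+1}$ agrees with $w^l$ before time $m_l$ and, under $w^{l+1}$,
$$P(\Delta_T>\gamma T\text{ for some }T\in[m_l,m_{l+1}))>\beta.$$
This event depends only on the part of the script before time $m_{l+1}$, so all these inequalities hold under the limiting script. By Fatou's lemma infinitely many of the events occur with probability at least $\beta$. This contradicts consistency.

Thus each $\omega$ has a good pair. A good pair stays good when $m$ is increased, so we may take the same $m=n'$ for all $\omega$. The prescription is to follow, on $[n,n')$, the script of the good pair belonging to $\omega=(w_1,\dots,w_{n-1})$.

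Let $w$ follow the prescription. Let $w^\omega$ agree with the good script for $\omega$ before time $n'$ and with $w$ from then on. On the event $(w_1,\dots,w_{n-1})=\omega$, the runs of the learner under $w$ and under $w^\omega$ with the same seed coincide. Summing over $\omega$ proves the lemma. ∎

We now read off a rate from the learner. Let $\gamma_j\le4^{-j}$ be positive numbers, depending only on $j$, which will be specified after (8). Put $n_0=1$. Given $n_{j-1}$, apply the lemma to $(n_{j-1},\gamma_j)$ to get $n_j'$, and choose a power of two $n_j$ with
$$\gamma_jn_j\ge\max(n_j',j).\tag{5}$$
The interval $[n_j,n_{j+1})$ is *stage* $j$. To *prepare* stage $j$ means to follow the prescription on $[n_{j-1},n_j')$ and to put $w_t=3/4$ on $[n_j',n_j)$. Define $s(u)=j$ when $D_u$ lies in stage $j$. As $n_j\ge4^j$, each such epoch has exactly $2^j$ periods.

Suppose that $\mathcal F_s$ is not regular. Then there are $\varepsilon>0$ and $B_k\downarrow\emptyset$ such that $P(\mu_{\mathcal F_s}(B_k)>4\varepsilon)>2\varepsilon$ for all $k$. Given a set $A$, call $t$ a *candidate* if $t\in\mathcal F_s$ and $X_t\in A$. Call $D_u$ *rich* if it contains more than $2\varepsilon2^u$ candidates. If only finitely many epochs are rich, then $\mu_{\mathcal F_s}(A)\le4\varepsilon$. So for $A=B_k$ there are infinitely many rich epochs with probability greater than $2\varepsilon$.

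We group the stages into *campaigns*, campaign $l$ consisting of the stages $j_l\le j<j_{l+1}$, with $j_1=0$. Given $j_l$, make the following choices in turn.

(i) Choose $A_l$ among the $B_k$ so that $P(X_t\in A_l\text{ for some }t<n_{j_l})\le2^{-l}$. Within campaign $l$, candidates and rich epochs refer to $A_l$.

(ii) Choose $j_{l+1}$ so large that, with probability greater than $2\varepsilon$, some stage $j$ with $j_l<j<j_{l+1}$ contains a rich epoch. For one of the two parities, the stages of that parity in this range contain a rich epoch with probability greater than $\varepsilon$. Declare these stages *active*.

(iii) Choose a finite Borel partition of $\mathcal X$ such that, with probability at least $1-2^{-l}$, distinct points among the $X_t$, $t<n_{j_{l+1}}$, lie in distinct cells.

Assign independent fair bits to the cells of all these partitions, and let $b_l(x)$ be the bit of the cell containing $x$ in the $l$th partition. Define a policy $\pi$ as follows. If there is a largest $l$ with $x\in A_l$, and $b_l(x)=1$ for this $l$, put $\pi(x)=1$. Otherwise put $\pi(x)=2$.

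We next define a random script. The stage preceding an active stage is never active, and it is used to prepare that stage. In all other inactive stages $w_t=3/4$.

Consider an active stage $j$ of campaign $l$, and put $L=2^{j+1}$. From each block $\{qL,\dots,qL+L-1\}$ *select* one index uniformly, independently of everything else. Call $D_u$ *marked* if it contains more than $\varepsilon2^u$ candidates. A candidate $t\in D_u$ is *live* if at least one of the following holds:

- $u$ is selected;
- fewer than $L$ earlier epochs of the stage are marked, and $D_u\cap[1,t]$ contains more than $\varepsilon2^u$ candidates.

Put $w_t=b_l(X_t)$ at live times and $w_t=3/4$ at the other times of the stage. For fixed bits and selections this is a script. Note that among any $h$ consecutive epochs of the stage, at most $h/L+2+L$ contain live times.

We first show that the learner gains almost nothing over the constant policy. In an active stage $j$, say that a cell is *known* at time $T$ if it contains some $X_t$ with $t<n_{j-1}$, or if the learner has played action $1$ in that cell at a live time $t\le T$ of the stage. A *probe* is a play of action $1$ at a live time in a cell not previously known. Let $\kappa_T$ be the number of cells known at time $T$. Let $\Gamma_T$ be the number of plays of action $1$, at live times of the stage up to $T$, which are not probes.

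Condition on the contexts, the seed, the selections, the bits of the other campaigns, and the bits of the cells visited before $n_{j-1}$. These determine the run before time $n_j$. During the stage, the remaining bits affect the run only by being revealed one at a time at probes. Hence the rewards $\xi_1,\xi_2,\dots$ at the probes, continued by new fair bits after the last probe, are independent fair bits. Put
$$\zeta_j=\sup_{n\ge0}\sum_{i\le n}(\xi_i-5/8).$$
Since $Ee^{\xi_1-5/8}\le1$, the maximal inequality for nonnegative supermartingales gives $P(\zeta_j>j)\le e^{-j}$.

By the Borel–Cantelli lemma, the lemma above and (iii), almost surely the following hold for all large active $j$: $\zeta_j\le j$; $\Delta_T\le\gamma_jT$ for all $T\ge n_j$; and the cells separate the contexts seen by the end of the stage. Fix such a $j$ and write $\gamma=\gamma_j$.

By (5), the times before $n_j$ contribute at least $-\gamma n_j$ to $\Delta_T$, and at most $\gamma n_j$ cells are known when the stage begins. The first $n$ probes contribute at least $n/8-\zeta_j$. Each play counted by $\Gamma_T$ contributes at least $-1/4$. Thus, for $T$ in the stage,
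$$\Delta_T\ge\kappa_T/8-3\gamma n_j-\Gamma_T/4,\tag{6}$$
and since $\Delta_T\le\gamma T$,
$$\kappa_T\le32\gamma T+2\Gamma_T.\tag{7}$$

Let $t_1<t_2<\cdots$ be the last times of the periods of the stage, and put $t_0=n_j-1$. Let $\chi_k$ indicate that the $k$th period contains a live time. Each cell is live at most once in a period, so $\Gamma_{t_k}-\Gamma_{t_{k-1}}\le\chi_k\kappa_{t_{k-1}}$. By (7),
$$\Gamma_{t_k}\le3^{\chi_k}\Gamma_{t_{k-1}}+32\gamma t_k,\qquad\text{whence}\qquad \Gamma_{t_k}\le32\gamma\sum_{i\le k}t_i\,3^{\chi_{i+1}+\cdots+\chi_k}.$$
If $t_k\in D_u$ and $t_i\in D_{u-h}$, then $t_i<2^{u+1-h}$ and the exponent is at most
$$2^j\big((h+1)/L+2+L\big)=(h+1)/2+2^j(L+2).$$
There are at most $2^j$ indices $i$ for each $h$, and $\sum_h(\sqrt3/2)^h<\infty$. Therefore
$$\Gamma_{t_k}\le C_j\gamma_j2^u,\tag{8}$$
where $C_j$ depends only on $j$. We take $\gamma_j=4^{-j}/(C_j+3)$. Then (6) shows that almost surely, for all large active $j$ and every epoch $D_u$ of stage $j$,
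$$\Delta_{2^{u+1}-1}\ge-4^{-j}2^u.\tag{9}$$

It remains to show that $\pi$ gains a great deal. Call $D_u$ *captured* if it contains at least $\varepsilon2^u$ live times. Condition on contexts for which some active stage of campaign $l$ contains a rich epoch. If this stage has at most $L$ marked epochs, then the rich epoch is captured, by the second rule for live times. Otherwise, let $d_q$ be the number of its marked epochs with index in the $q$th block. The probability that none of them is selected is $\prod_q(1-d_q/L)\le e^{-1}$, and a selected marked epoch is captured. By (ii), campaign $l$ therefore contains a captured epoch with probability at least $\varepsilon/2$.

The first captured epoch and its live times are determined by the contexts and the selections. By the symmetry of the bits, with conditional probability at least $1/2$ we have $b_l(X_t)=1$ at half or more of these live times. So this favorable event has probability at least $\varepsilon/4$ in every campaign, and with probability at least $\varepsilon/4$ it occurs in infinitely many campaigns.

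By (i), almost surely for all large $l$, no context of campaign $l$ belongs to a set $A_{l'}$ with $l'>l$. Then $\pi$ earns $\max(3/4,b_l(X_t))$ at the live times of the campaign. Suppose that the favorable event occurs in an epoch $D_u$ of stage $j$, and put $T=2^{u+1}-1$. At the times in $[n_j',T]$ which are not live, $\pi$ earns $3/4$. By (5) and (9),
$$R_T(\pi)\ge\Delta_T-\gamma_jn_j+\varepsilon2^u/8\ge(\varepsilon/8-2\cdot4^{-j})2^u.$$
Thus $\limsup R_T(\pi)/T\ge\varepsilon/16$ with probability at least $\varepsilon/4$. By Fubini's theorem the same is true for some fixed value of the bits and selections. This value gives a script and a policy for which the learner is not consistent. The contradiction shows that $\mathcal F_s$ is regular, and Theorem 1 is proved.

## 4. Proof of Theorem 2.

*Sufficiency.* Let $\mathcal M_s$ be regular. A context seen at a time in $[\sqrt T,T]\setminus\mathcal M_s$ has occurred more than $s(\lfloor\frac12\log_2T\rfloor)$ times by time $T$. So the number of distinct contexts seen up to $T$ at times outside $\mathcal M_s$ is at most $h_TT$, where
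$$h_T=T^{-1/2}+\big(1+s(\lfloor\tfrac12\log_2T\rfloor)\big)^{-1}\downarrow0.$$
Put $\theta_t=\min(1,h_t^{1/4})$, and note that $\theta_t\ge t^{-1/8}$.

At time $t$ the learner computes a distribution $q_t$ on the actions, draws $a_t$ from $p_t=(1-\theta_t)q_t+\theta_t/K$, and forms
$$\hat r_t(a)=r_t(a)I_{\{a_t=a\}}/p_t(a)\in[0,K/\theta_t].$$
At the times in $\mathcal M_s$, $q_t$ is induced by one copy of regret matching whose experts are the $\pi_i$, with weights $2^{-i}$ and gains $\hat r_t(\pi_i(X_t))$. At the other times, $q_t$ comes from a separate copy for each context, whose experts are the actions, with weights $1/K$ and gains $\hat r_t(a)$.

Fix $\pi$ and $i$. Put $a_t^*=\pi_i(X_t)$ for $t\in\mathcal M_s$ and $a_t^*=\pi(X_t)$ otherwise. Applying (3) to each copy and using the Cauchy–Schwarz inequality over the contexts, we get
$$\sum_{t\le T}\big(\hat r_t(a_t^*)-\langle q_t,\hat r_t\rangle\big)\le\frac{2^{i/2}K\sqrt T+K^{3/2}T\sqrt{h_T}}{\theta_T}=o(T).$$
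Given the contexts, the past and $r_t$, the mean of $\hat r_t$ is $r_t$, and the mean of $r_t(a_t)$ is at least $\langle q_t,r_t\rangle-\theta_t$. The corresponding martingale differences are $O(t^{1/8})$. The strong law for martingales therefore gives $\sum_{t\le T}(r_t(a_t^*)-r_t(a_t))\le o(T)$ almost surely. Hence
$$\limsup_{T\to\infty}R_T(\pi)/T\le\mu_{\mathcal M_s}(\{\pi\ne\pi_i\}),$$
and (2) finishes the argument.

*Necessity.* Fix a learner which is consistent for all online rewards, and allow scripts and prescriptions to depend on $a_1^{t-1}$ as well. The lemma holds with the same proof. Define the stages and the rate $s$ as in Section 3, with $\gamma_j=4^{-j}$, and suppose that $\mathcal M_s$ is not regular. Replace $\mathcal F_s$ by $\mathcal M_s$ in the definition of a candidate, and construct the campaigns, the bits and the policy $\pi$ as before.

We change the definition of live times. In an active stage, a candidate $t$ is now live if the cell of $X_t$ is not known at time $t-1$. This depends only on $X_1^t$ and $a_1^{t-1}$. Every play of action $1$ at a live time is now a probe, so (6) and (7) hold with $\Gamma_T=0$. Thus almost surely, for all large active $j$ and all $T$ in stage $j$,
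$$\Delta_T\ge-3\gamma_jn_j,\qquad\kappa_T\le32\gamma_jT.$$
A context is a candidate at most $j$ times in stage $j$, and the cells separate the contexts. So at most $32j\gamma_jT$ candidates of the stage up to time $T$ fail to be live.

The first rich epoch $D_u$ in an active stage of campaign $l$ is determined by the contexts, and so are its candidates. By (ii) and the symmetry of the bits, with probability at least $\varepsilon/2$ such an epoch exists and at least half of its candidates have $b_l(X_t)=1$. If this happens and $l$ is large, then for $T=2^{u+1}-1$,
$$R_T(\pi)\ge-4\gamma_jn_j+\tfrac14\big(\varepsilon2^u-32j\gamma_jT\big).$$
Hence $\limsup R_T(\pi)/T\ge\varepsilon/8$ with probability at least $\varepsilon/2$. Fixing the bits by Fubini's theorem gives a contradiction. This proves Theorem 2.

## 5. Proof of Theorem 3.

Let $k(m)\le m$ be a sequence of positive integers in which every positive integer occurs infinitely often. Put $L_m=2^{8m^2}$, and call $[L_m,2L_m)$ the $m$th *special epoch* and $k(m)$ its *label*. The earlier special epochs have total length $o(L_m)$. Let $\lambda_k$ be the uniform distribution on $(2^{-k},2^{-k+1}]$. Unless stated otherwise, $X_t=0$ outside the special epochs. When discussing the $m$th special epoch we write $L=L_m$ and $k=k(m)$.

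*The first process.* Divide the $m$th special epoch into runs of length $2^k$. Each run repeats a single point, and these points are drawn independently from $\lambda_k$.

For any rate $s$ and any $k$, all sufficiently late special epochs with label $k$ are almost surely contained in $\mathcal M_s$. Hence $\mu_{\mathcal M_s}((0,2^{-k+1}])\ge1/2$ for every $k$. These intervals decrease to the empty set, so (M) fails.

Now take $s(u)=\lfloor u/2\rfloor$. Every run lies within one period. So $\mathcal F_s$ consists of the first times of the runs and of $O(\sqrt T)$ times up to $T$ at which $X_t=0$. By Hoeffding's inequality, almost surely the number of runs of the $m$th special epoch which fall in a given set $A$ is $L2^{-k}\lambda_k(A)+o(L)$. It follows that $\mu_{\mathcal F_s}(A)$ is at most the Lebesgue measure of $A$, and (F) holds. Theorems 1 and 2 give the first assertion.

*The second process.* For the $m$th special epoch draw $n=L2^{-k-1}$ *light* points and $h=\sqrt L$ *heavy* points, all independently from $\lambda_k$. The heavy points are displayed at the $h$ times just before the epoch, so that the learner can recognize them. Divide the epoch into $L/2$ pairs of consecutive times. The $v$th pair displays the light point with index $v\bmod n$ and the heavy point with index $v\bmod h$, in an order decided by an independent fair coin. In the epoch each light point occurs $2^k$ times and each heavy point $h/2$ times.

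Two visits to a light point are at least $2n-1$ apart. So for any rate $s$ and any $k$, all light times of the sufficiently late special epochs with label $k$ belong to $\mathcal F_s$. Hence $\mu_{\mathcal F_s}((0,2^{-k+1}])\ge1/4$ for every $k$. By Theorem 1 the process is not learnable for oblivious rewards.

We describe a learner for memoryless rewards. Here we take the policies $\pi_i$ to be dense with respect to Lebesgue measure. At the context $0$ the learner runs one copy of EXP3-IX, whose regret is at most $o(T)$ almost surely by (4). The times at which the heavy points are first displayed are negligible.

Each special epoch has two phases. In the first phase every heavy point has its own copy of EXP3-IX, and the light times are handled by one copy whose actions are $\pi_1,\dots,\pi_{m+1}$. Let $H(v)$ and $W(v)$ be the rewards collected at the heavy and at the light times of the first $v$ pairs. Put $c_k=C2^{-k/2}$. The first phase ends after pair $\sigma$, the first $v$ with
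$$H(v)-W(v)\ge c_kL,$$
and $\sigma=L/2$ if there is no such $v$. In the second phase every point, light or heavy, is given a new copy of EXP3-IX.

Fix memoryless rewards, a policy $\pi$ and an index $i$. The estimates below hold almost surely as $m\to\infty$, uniformly in $v$. Let $H_\pi(v)$ and $W_\pi(v)$ be the rewards of $\pi$ at the heavy and at the light times of the first $v$ pairs. They have the same expectation, because the rewards are memoryless and the order within each pair is random.

These two quantities are functions of independent variables, namely the points, the coins and the $U_t$. The squares of the largest changes that single variables can cause add up to $O(n4^k+h^3+L)=O(L^{3/2})$. By McDiarmid's inequality [9], a deviation of $L^{7/8}$ from the mean has probability at most $2\exp(-c'L^{1/4})$ for a constant $c'>0$. A union bound and the Borel–Cantelli lemma give
$$H_\pi(v)=W_\pi(v)+o(L),\tag{10}$$
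and likewise for $\pi_i$. In the same way, the number of times in the epoch at which $\pi(X_t)\ne\pi_i(X_t)$ is $L\lambda_k(\pi\ne\pi_i)+o(L)$.

Apply (4), with $\delta=L^{-3}$, to every copy of the first phase and every number of rounds, as if that phase lasted for the whole epoch. For $v\le\sigma$ this gives
$$H(v)\ge H_\pi(v)-o(L),\qquad W(v)\ge W_{\pi_i}(v)-o(L),\tag{11}$$
and the first inequality also holds for $\pi_i$.

Given the contexts, the rewards and the first phase, the regret with respect to a fixed policy on the pairs $\sigma+1,\dots,v$ is a sum of independent terms, one for each point. Its mean is at most $C(n2^{k/2}+h^{3/2})\le c_kL+o(L)$, and the squared ranges of the terms add up to $O(L^{3/2})$. By Hoeffding's inequality,
$$\text{the regret in the second phase is at most }c_kL+o(L).\tag{12}$$

Let $Q_\pi(v)=H_\pi(v)+W_\pi(v)-H(v)-W(v)$ be the regret on the first $v$ pairs. For $v\le\sigma$ we have $W(v)\ge H(v)-c_kL-1$, so (10) and (11) give $Q_\pi(v)\le c_kL+o(L)$. With (12),
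$$Q_\pi(v)\le2c_kL+o(L)\qquad\text{for all }v.$$
For $\pi_i$, (11) gives $Q_{\pi_i}(v)\le o(L)$ when $v\le\sigma$. If $\sigma<L/2$, then $H(\sigma)\ge W(\sigma)+c_kL$, and so
$$Q_{\pi_i}(\sigma)\le2\big(W_{\pi_i}(\sigma)-W(\sigma)\big)-c_kL+o(L)\le-c_kL+o(L).$$
This surplus pays for (12). Hence $Q_{\pi_i}(v)\le o(L)$ for all $v$, and $Q_\pi(v)\le L\lambda_k(\pi\ne\pi_i)+o(L)$.

Combining the two bounds on $Q_\pi$, we get
$$\limsup_{T\to\infty}R_T(\pi)/T\le\sup_k\min\{2c_k,\ \lambda_k(\pi\ne\pi_i)\}.$$
Since $c_k\to0$ and $\lambda_k$ is at most $2^k$ times Lebesgue measure, the infimum over $i$ of the right side is zero. Theorem 3 follows.

## 6. Proof of Theorem 4.

We keep the special epochs and their labels. A *chain* is a nonempty finite set $\{m_1<\cdots<m_r\}$ such that $k(m_{a+1})\ge m_a$ for all $a<r$. Let $\mathcal X$ be a product of copies of $[0,1]$, with one coordinate $x_c$ for each chain $c$, and let $\lambda$ be the product of Lebesgue measures. Let $\mathcal G_m$ be the $\sigma$-field generated by the coordinates $x_c$ with $m\in c$.

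For the $m$th special epoch draw $d_m=L_m2^{-k(m)}$ points as follows. The coordinates $x_c$ with $m\in c$ are drawn once, uniformly, and are shared by all these points. The other coordinates are drawn uniformly and independently for each point. The epoch displays these points cyclically. Different epochs are independent, and outside the special epochs $X_t$ is the origin. Almost surely the $d_m$ points are distinct, and each has law $\lambda$.

Let $\nu_m(A)$ be the fraction of these points which lie in $A$. Special epochs with label $1$ are contained in $\mathcal T^1$, so Fatou's lemma gives $E\mu_{\mathcal T^1}(A)\ge\lambda(A)/2$.

Fix $i$ and $\eta$, and choose $k_0$ with $2^{i-k_0}\le\eta/2$. A special epoch with label greater than $k_0$ contains at most $2^id_m\le\eta L_m/2$ times of $\mathcal T^i$. Let $J$ be the set of all $m>k_0$ with $k(m)\le k_0$. No chain contains two members of $J$, so the $\sigma$-fields $\mathcal G_m$, $m\in J$, are independent under $\lambda$. Conditioning on the shared coordinates gives
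$$E\big(\nu_m(A)-\lambda(A)\big)^2\le\big\|E_\lambda(I_A-\lambda(A)\mid\mathcal G_m)\big\|_2^2+\lambda(A)/d_m.$$
By Bessel's inequality and $\sum_m1/d_m\le1$, the sum of these quantities over $m\in J$ is at most $2\lambda(A)$. Therefore
$$E\sup_{m\in J}\nu_m(A)\le\lambda(A)+\sqrt{2\lambda(A)}\le3\sqrt{\lambda(A)}.$$
For $L_m\le T<L_{m+1}$, the earlier special epochs and the visits to the origin contribute $o(T)$ times to $\mathcal T^i\cap[1,T]$, and this bound is deterministic. This proves (1).

Finally, let $s$ be any rate. Call $m$ *late* if $s(8m^2)\ge k(m)$. The $m$th special epoch is then contained in $\mathcal F_s$. Every label is carried by infinitely many late indices, so there are pairwise disjoint chains $c_1,c_2,\dots$ of late indices with $|c_l|=2^l$. Put
$$A_l=\{x:0<x_{c_l}\le2^{-l}\}.$$
For each $m\in c_l$, with probability $2^{-l}$ all the points of the $m$th special epoch lie in $A_l$, and these events are independent. So with probability at least $1-e^{-1}$ this happens for some $m\in c_l$. By independence, almost surely it happens for infinitely many $l$.

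The set $B=\limsup A_l$ is $\lambda$-null and does not contain the origin, so it is almost surely never visited. Thus the sets $B_k=\bigcup_{l\ge k}A_l\setminus B$ decrease to the empty set, while $\mu_{\mathcal F_s}(B_k)\ge1/2$ almost surely for every $k$. Hence $\mathcal F_s$ is not regular and (F) fails. This proves Theorem 4.
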